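\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,times}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\mathrm{Var}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Polynomial Approximation in $L^2$ of Log-Concave Measures via Complex Analysis and the Heat Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f_k$ be the component of degree $k$ in the orthogonal polynomial expansion of $f\in L^2(\mu)$. Bizeul and Klartag proved that
$$\sum_{k}\log^2(e+k)\|f_k\|^2\le C\left(\int\log^2(e+|x|)f^2\,d\mu+\int|\nabla f|^2d\mu\right)$$
when $\mu$ is the two-sided exponential measure on the line, and conjectured the reverse inequality. We prove their conjecture. We then show that their inequality holds for every isotropic log-concave measure on $\RR^d$, with $C$ independent of the measure and of the dimension. For all these measures, $1$-Lipschitz functions are approximated in degree $n\ge d$ with squared error $O(1/\log^2(e+n))$, which is optimal. For the product exponential measure we determine the worst error for all $n$ and $d$: it is of order $1/\log^2(e+n/\log(ed))$. The proof in high dimension combines analytic continuation of the Laplace transform with a log-convexity property of the heat flow.
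\end{abstract}

\section*{Introduction}

The quantitative form of Bernstein's approximation problem asks how fast a function of given regularity can be approximated by polynomials in a weighted norm. Let $\mu$ be a probability density on $\RR^d$ with an exponential moment, so that polynomials are dense in $L^2(\mu)$. Write $\|\cdot\|$ for the norm of $L^2(\mu)$ and $\cP_n$ for the polynomials of total degree at most $n$. If $f_k$ denotes the orthogonal projection of $f$ onto $\cP_k\ominus\cP_{k-1}$, then
$$E_n(f,\mu):=\inf_{P\in\cP_n}\|f-P\|^2=\sum_{k>n}\|f_k\|^2.$$
Throughout, $c,C>0$ are universal constants, $a\lesssim b$ means $a\le Cb$, and $a\simeq b$ means $a\lesssim b\lesssim a$.

For the weights $e^{-|x|^\alpha}$ on the line with $\alpha>1$, the error for a Lipschitz function decays like a power of $n$; see the survey \cite{Lu2}. For the borderline measure $d\mu_1=\frac12e^{-|x|}dx$ the decay is logarithmic, by results of Freud, Giroux and Rahman \cite{FGR} and of Lubinsky \cite{Lu1}. Bizeul and Klartag \cite[Theorem 1]{BK} strengthened the $L^2$ estimate to
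\begin{equation}\label{eq:BK}
\sum_{k\ge1}\log^2(e+k)\|f_k\|^2\lesssim\int_\RR\log^2(e+|x|)f^2\,d\mu_1+\int_\RR(f')^2d\mu_1,
\end{equation}
and conjectured that the two sides are equivalent. Constant functions force us to include the term $k=0$, or else to assume that $f$ has mean zero. With this understood, the conjecture is true.

\begin{theorem}\label{thm:reverse}
For every $f\in L^2(\mu_1)$,
$$\sum_{k\ge0}\log^2(e+k)\|f_k\|^2\simeq\int_\RR\log^2(e+|x|)f^2\,d\mu_1+\int_\RR(f')^2d\mu_1,$$
where the right-hand side is $+\infty$ if $f$ has no locally absolutely continuous version.
\end{theorem}

The proof of \eqref{eq:BK} in \cite{BK} rests on an explicit family of orthogonal polynomials. Our main result is that the inequality needs only log-concavity, and holds in every dimension. Recall that $\mu$ is isotropic if it is centered with identity covariance. Let $H^1(\mu)$ be the space of $f\in L^2(\mu)$ with weak gradient in $L^2(\mu)$, and let $C_P(\mu)$ be the best constant in the Poincar\'e inequality $\Var_\mu f\le C_P(\mu)\|\nabla f\|^2$.

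\begin{theorem}\label{thm:main}
Let $\mu$ be an isotropic log-concave probability measure on $\RR^d$. For every $f\in H^1(\mu)$ and every $\ell\ge1$,
\begin{equation}\label{eq:main}
\sum_{k\ge0}\log^2\Big(e+\frac k\ell\Big)\|f_k\|^2\lesssim\int\log^2\Big(e+\frac{|x|}\ell\Big)f^2\,d\mu+\int|\nabla f|^2d\mu
\end{equation}
and
\begin{equation}\label{eq:grad}
\sum_{k\ge1}\log^2\Big(e+\frac k\ell\Big)\|f_k\|^2\lesssim C_P(\mu)^2\int\log^2\Big(e+\frac{|x|}\ell\Big)|\nabla f|^2d\mu.
\end{equation}
\end{theorem}

The two inequalities of \cite[Theorem 1]{BK} are the case where $d=\ell=1$ and $\mu$ is a dilate of $\mu_1$. The recent proofs of the Kannan--Lov\'asz--Simonovits (KLS) conjecture, see \cite{BKL,BaKa}, give $C_P(\mu)\lesssim1$ in \eqref{eq:grad}. None of our arguments depends on them.

The parameter $\ell$ is new even for $\mu_1$, and it matters in high dimension. By tensorization, it is shown in \cite{BK} that $E_n(f,\mu_1^{\otimes d})\lesssim(\log\log d)^2/\log^2n$ for $1$-Lipschitz $f$ and large $d$. A suitable choice of $\ell$ gives the correct order.

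\begin{theorem}\label{thm:lip}
Let $\mu$ be an isotropic log-concave probability measure on $\RR^d$, and let $f$ be $1$-Lipschitz.
\begin{enumerate}
\item[(i)] For all $n\ge C\sqrt d$, we have $E_n(f,\mu)\lesssim 1/\log^2(n/\sqrt d)$.
\item[(ii)] If $\mu$ is a product measure, then for all $n\ge0$,
$$E_n(f,\mu)\lesssim\frac1{\log^2\big(e+n/\log(ed)\big)}.$$
\end{enumerate}
The second bound is attained: for all $n\ge0$ and $d\ge1$,
\begin{equation}\label{eq:sharp}
\sup_{f\ 1\text{-Lipschitz}}E_n(f,\mu_1^{\otimes d})\simeq\frac1{\log^2\big(e+n/\log(ed)\big)}.
\end{equation}
\end{theorem}

Thus, under $\mu_1^{\otimes d}$, there is no decay before degree $\log d$, and from degree $\log^2d$ on the rate is the one-dimensional one. By \eqref{eq:sharp}, part (i) is optimal for $n\ge d^{1/2+\delta}$, up to a constant depending on $\delta>0$. It says that degree $\sqrt d\,e^{C/\eps}$ suffices for an $L^2$ error $\eps\le1$.

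\medskip
Let us compare with other work. For Lipschitz functions on the line, the logarithmic rate under any log-concave measure is noted in \cite[Section 2]{BK2}, where it follows by domination from the case of $\mu_1$. Koehler and Wu \cite{KW} treat all sub-exponential measures on $\RR^d$. For Gaussian-smoothed functions their degree is exponential in the number of relevant variables. Lemma \ref{lem:laplace} below is a variant of their key estimate, which exploits the high-order zero of the Fourier transform of the residual. Finally, according to \cite[Appendix A]{LMV}, Bizeul and Klartag have announced Gaussian rates for strongly log-concave measures, a class that excludes $\mu_1$. We have not seen that proof, and the methods may overlap.

To prove Theorem \ref{thm:main} we take $h$ orthogonal to $\cP_n$ and run the heat flow up to a time $T\gg\sqrt d$. At that time the factors depending on the dimension are harmless, and complex analysis shows that $h$ has decayed at an exponential rate of order $\log^2(n/T)$ on a large set. A log-convexity theorem of Klartag and Putterman \cite{KP} carries this rate back to small times without loss. There we compare the heat flow with the spectral decomposition of the Laplacian of $\mu$, in the spirit of Klartag and Lehec \cite{KL}.

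\begin{remark}
We do not know whether (ii) holds for all isotropic log-concave measures. Its case $n=0$ is the KLS statement. For non-product measures, we obtain no decay in the range $\log d\ll n\ll\sqrt d$.
\end{remark}

\section{Preliminaries}

If $\varphi\ge0$ is non-decreasing, summation by parts gives
$$\sum_{k\ge0}\varphi(k)\|f_k\|^2=\varphi(0)\|f\|^2+\sum_{n\ge0}\big(\varphi(n+1)-\varphi(n)\big)E_n(f,\mu).$$
As in \cite{BK}, it follows that such sums change by a bounded factor when the density is multiplied by a function bounded above and below. Now $\mu_1$ is comparable in this sense to the image under $x\mapsto\pi x/2$ of the isotropic log-concave measure
$$d\nu(x)=\frac{dx}{2\cosh(\pi x/2)}.$$
It therefore suffices to prove Theorem \ref{thm:reverse} for $\nu$.

\subsection{The Meixner--Pollaczek polynomials}

We take two facts from \cite[Section 1.1]{BK}. The orthonormal polynomials $P_k$ of $\nu$ are given by
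\begin{equation}\label{eq:gen}
\sum_{k\ge0}P_k(x)z^k=\frac{e^{x\arctan z}}{\sqrt{1+z^2}}\qquad(|z|<1),
\end{equation}
and every polynomial $P$, with real or complex coefficients, satisfies
\begin{equation}\label{eq:diff}
\frac14\int_\RR|P(x+i)-P(x-i)|^2\frac{x\,dx}{2\sinh(\pi x/2)}=\sum_{k\ge1}k\,|\langle P,P_k\rangle_{L^2(\nu)}|^2.
\end{equation}
The first estimate of the next lemma is the $L^2$ case of an inequality of Nevai and Totik \cite{NT}.

\begin{lemma}\label{lem:bernstein}
For $n\ge1$ and $P\in\cP_n$ we have, in $L^2(\nu)$,
$$\|P'\|\lesssim\log(e+n)\|P\|,\qquad\|\log^2(e+|x|)P\|\lesssim\log^2(e+n)\|P\|.$$
\end{lemma}

\begin{proof}
Differentiating \eqref{eq:gen} in $x$ multiplies it by $\arctan z$. Hence differentiation acts on $\cP_n$ as $\sum_{2j+1\le n}(-1)^jS^{2j+1}/(2j+1)$, where $S$ is the contraction defined by $SP_k=P_{k-1}$ and $SP_0=0$. This gives the first bound.

Differentiating \eqref{eq:gen} in $z$ gives $xP_k=(k+1)P_{k+1}+kP_{k-1}$, so $\|xP\|\le3n\|P\|$. Since $e+|x|\le(e+n)(1+|x|/n)$ and $\log^2(1+u)\le u$ for $u\geq0$, we have $\log^2(e+|x|)\le2\log^2(e+n)+2|x|/n$. The second bound follows.
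\end{proof}

\subsection{Log-concave measures and the heat flow}

Let $X$ have an isotropic log-concave law $\mu$ on $\RR^d$. Let $Z,Z'$ be standard Gaussian vectors, with $X,Z,Z'$ independent. We write $B$ for the Euclidean unit ball and $\gamma_t$ for the density of $\sqrt tZ$. Paouris \cite{P1,P2} proved that, for $u\ge C\sqrt d$ and $0<\eps<c$,
\begin{equation}\label{eq:paouris}
\PP(|X|\ge u)\le e^{-cu},\qquad\PP(|X|\le\eps\sqrt d)\le\eps^{c\sqrt d}.
\end{equation}
We also have $1\le C_P(\mu)\lesssim\log(ed)$, by Klartag \cite{K}. Set
$$Q_th(y)=\EE\big(h(X)\mid X+\sqrt tZ=y\big)=\frac{(h\mu)*\gamma_t(y)}{\mu*\gamma_t(y)}.$$
Norms of $Q_th$ are taken in $L^2(\mu*\gamma_t)$, so that $Q_t$ is a contraction. By Jensen's inequality,
\begin{equation}\label{eq:jensen}
\frac{\mu*\gamma_t(y)}{\gamma_t(y)}=\EE\,e^{y\cdot X/t-|X|^2/(2t)}\ge e^{-d/(2t)}.
\end{equation}

The next two facts hold for any log-concave density, isotropic or not. First, by the Brascamp--Lieb inequality \cite{BL}, a log-concave density multiplied by $e^{-|x-y|^2/(2t)}$ has Poincar\'e constant at most $t$ once normalized. In particular,
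\begin{equation}\label{eq:BL}
\|h\|^2-\|Q_th\|^2\le t\|\nabla h\|^2\qquad(h\in H^1(\mu)).
\end{equation}
Second, $t\mapsto\log\|Q_th\|$ is convex on $[0,\infty)$ for $0\neq h\in H^1(\mu)$. This is \cite[Theorem 2.4]{KP}. By density, it follows that
\begin{equation}\label{eq:KP}
\|Q_th\|\le\|h\|^{1-t/T}\,\|Q_Th\|^{t/T}\qquad(h\in L^2(\mu),\ 0<t\le T).
\end{equation}

Let $A\ge0$ be the self-adjoint operator in $L^2(\mu)$ associated with the closed form $\|\nabla f\|^2$ on $H^1(\mu)$. Thus $\int(Ag)u\,d\mu=\int\nabla g\cdot\nabla u\,d\mu$ for $g$ in the domain of $A$ and $u\in H^1(\mu)$. The spectral measure $\sigma_f$ of $f$ with respect to $A$ has mass $\|f\|^2$ and first moment $\|\nabla f\|^2$.

Lastly, we need a norm that controls the Laplace transform of $\mu$. As in \cite{P1}, we use moments of order
$$p=2\sqrt d.$$
The following standard computation is carried out in the Appendix.

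\begin{lemma}\label{lem:norm}
There is a norm $N$ on $\RR^d$ such that $N(\theta)\lesssim|\theta|$, $\ \EE N(Z)\lesssim\sqrt p$, and $\EE e^{2\theta\cdot X}\le e^{2p}$ whenever $N(\theta)\le1$.
\end{lemma}

\section{A general estimate}

All our upper bounds come from the following inequality of Jackson type. It is important that the exponent $5/4$ exceeds $1$, as this will allow us to sum over scales.

\begin{proposition}\label{prop:jackson}
There is a universal $R_0\ge1$ with the following property. Let $\mu$ be isotropic and log-concave on $\RR^d$, and let
$$\ell\ge\sqrt d,\qquad R\ge R_0,\qquad T=\ell e^R,\qquad n\ge\ell e^{8R}.$$
Then for every $f\in L^2(\mu)$,
$$E_n(f,\mu)\lesssim\int_{[0,\infty)}\min\Big\{1,\frac{\lambda+1/T}{R^2}\Big\}^{5/4}d\sigma_f(\lambda)+\int_{|x|>T}f^2\,d\mu.$$
\end{proposition}

We keep these parameters for the whole section and put $s=T/2$. Note that $s/p\ge e^{R_0}/4$ is as large as we wish. We fix a real function $h$ orthogonal to $\cP_n$ with $\|h\|=1$. Our task is to bound $\int fh\,d\mu$. Consider the Laplace transform
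$$L(\zeta)=\EE\,h(X)e^{\zeta\cdot X}.$$
By Lemma \ref{lem:norm} and the Cauchy--Schwarz inequality, $L$ is holomorphic with $|L|\le e^p$ on the tube $\{\zeta\in\mathbb C^d:N(\mathrm{Re}\,\zeta)<1\}$.

\begin{lemma}\label{lem:laplace}
If $N(\eta)\le1/4$ and $N(\xi)\le R$, then $|L(\eta+i\xi)|\le e^{p-TR^2}$.
\end{lemma}

\begin{proof}
Let $F(z)=e^{-p}L\big(z(\eta+i\xi)\big)$ and $\delta=1/(8R)$. If $z=a+ib$ is within distance $4\delta$ of $[0,1]$, then $N(a\eta-b\xi)\le\frac38+\frac12<1$. So $F$ is holomorphic and bounded by $1$ near such points. Since $h\perp\cP_n$, the function $F$ vanishes to order at least $n+1$ at the origin.

Let $m_j$ be the maximum of $|F|$ on the disc $|z-j\delta|\le\delta$. The Schwarz lemma gives $m_0\le4^{-n-1}\le e^{-n}$. When $j\delta\le1$, Hadamard's three circles theorem with center $j\delta$ and radii $\delta,2\delta,4\delta$ gives $m_{j+1}\le m_j^{1/2}$. Taking $j=\lfloor8R\rfloor$, we obtain $|F(1)|\le\exp(-2^{-8R}n)$. Finally, $2^{-8R}n\ge\ell e^{2R}\ge TR^2$.
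\end{proof}

\begin{lemma}\label{lem:pointwise}
There is a universal $\beta>0$ such that $|Q_sh|\le e^{-\beta^2sR^2}$ on the symmetric convex set
$$K=K_0+\beta sR\,B,\qquad\text{where }K_0=\{y:N(y)\le s/4\}.$$
\end{lemma}

\begin{proof}
Lemma \ref{lem:norm} and Gaussian concentration give $\PP(N(Z)>R\sqrt s)\le e^{-c_1sR^2}$ for a universal $c_1\in(0,1]$. Set $\beta^2=c_1/2$. Write a point of $K$ as $y=s\eta+v$, with $N(\eta)\le1/4$ and $|v|\le\beta sR$. Then
$$\frac{\gamma_s(y-x)}{\gamma_s(y)}=e^{|v|^2/(2s)}\,e^{\eta\cdot x}\,e^{-|x-v|^2/(2s)}=e^{|v|^2/(2s)}\,e^{\eta\cdot x}\,\EE\,e^{iZ\cdot(x-v)/\sqrt s}.$$
We integrate against $h\,d\mu$, and use \eqref{eq:jensen} and then Lemma \ref{lem:laplace}:
$$|Q_sh(y)|\le e^{(d+|v|^2)/(2s)}\,\EE\,\big|L(\eta+iZ/\sqrt s)\big|\le2\exp\Big(\frac d{2s}+\frac{\beta^2sR^2}2+p-2\beta^2sR^2\Big).$$
Since $s\ge p$, we have $\log2+d/(2s)+p\le3s$. This is at most $\beta^2sR^2/2$ if $R_0$ is large.
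\end{proof}

Let $K_1=\frac12K_0+\frac14\beta sR\,B$ and $0<t\le T$. By Lemma \ref{lem:norm} and Markov's inequality, $\PP(\sqrt tZ\in\frac12K_0)\ge1/2$. The Gaussian isoperimetric inequality then gives
\begin{equation}\label{eq:iso}
\PP(\sqrt tZ\notin K_1)\le e^{-\beta^2sR^2/64}.
\end{equation}
We introduce two noisy observations of $X$ and an event:
$$Y=X+\sqrt TZ,\qquad Y'_t=X+\sqrt tZ',\qquad\Omega=\{Y\in\tfrac12K\}.$$
If $|x|\le T$ and $R_0\ge8/\beta$, then $x+K_1\subseteq\frac12K$. Hence \eqref{eq:iso} implies
\begin{equation}\label{eq:bad}
\EE\big[f(X)^21_{\Omega^c}\big]\le\int_{|x|>T}f^2\,d\mu+e^{-cTR^2}\|f\|^2.
\end{equation}
For $g\in L^2(\mu)$, write $\bar g_t=\EE\big(g(X)\mid Y,Y'_t\big)$. The next lemma is where a large time controls all smaller ones. Conditioning on $Y$ is what lets us discard $\Omega^c$ and still apply \eqref{eq:KP}.

\begin{lemma}\label{lem:decay}
For $0<t\le T$ we have $\EE\big[\bar h_t^2\,1_\Omega\big]\le e^{-ctR^2}$.
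\end{lemma}

\begin{proof}
Suppose first that $t=T$. Write
$$\frac{Y+Y'_T}2=X+\sqrt sZ_+=:\bar Y,\qquad Y-\bar Y=\sqrt sZ_-,\qquad Z_\pm=\frac{Z\pm Z'}{\sqrt2}.$$
Since $Z_-$ is independent of $(X,Z_+)$, we have $\bar h_T=Q_sh(\bar Y)$. If $\Omega$ occurs and $\bar Y\notin K$, then $\sqrt sZ_-\notin\frac12K$, by convexity and symmetry. The latter event is independent of $\bar Y$. So Lemma \ref{lem:pointwise} and \eqref{eq:iso} give
$$\EE\big[\bar h_T^21_\Omega\big]\le e^{-2\beta^2sR^2}+\|Q_sh\|^2\,e^{-\beta^2sR^2/64}\le e^{-cTR^2}.$$

Now let $t<T$. Given $Y$, the law of $X$ is log-concave and $Z'$ is still independent of $X$. Applying \eqref{eq:KP} to this conditional law, we get
$$\EE(\bar h_t^2\mid Y)\le\EE\big(h(X)^2\mid Y\big)^{1-t/T}\;\EE(\bar h_T^2\mid Y)^{t/T}.$$
Multiply by $1_\Omega$, which is a function of $Y$, and take expectations. H\"older's inequality concludes the proof.
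\end{proof}

The Poincar\'e inequality shows that $g(X)-\bar g_t$ is of order $\sqrt t$. After averaging over $Z'$ it is of order $t$.

\begin{lemma}\label{lem:second}
If $g$ is in the domain of $A$ and $0<t\le T$, then
$$\big\|\EE\big(g(X)-\bar g_t\mid X,Z\big)\big\|_{L^2}\le2t\|Ag\|+\frac t{\sqrt T}\|\nabla g\|.$$
\end{lemma}

\begin{proof}
Define $\tau\le t$ by $1/\tau=1/T+1/t$, and set
$$W=\frac Z{\sqrt T}+\frac{Z'}{\sqrt t},\qquad U=Ag(X)-W\cdot\nabla g(X).$$
The vector $W$ is independent of $X$ and centered, with covariance $\mathrm{Id}/\tau$. Therefore $\EE U^2=\|Ag\|^2+\|\nabla g\|^2/\tau$.

Given $(Y,Y'_t)=(y,y')$, the law of $X$ is proportional to $\kappa\,d\mu$, where $\kappa(x)=\gamma_T(y-x)\gamma_t(y'-x)$, and $W=\nabla\log\kappa(X)$. This law has Poincar\'e constant at most $\tau$, so $\EE(g(X)-\bar g_t)^2\le\tau\|\nabla g\|^2$. For $u\in H^1(\mu)$ we may test $Ag$ against $u\kappa\in H^1(\mu)$, which yields
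$$\EE\big(U\,u(X)\mid Y,Y'_t\big)=\EE\big(\nabla g(X)\cdot\nabla u(X)\mid Y,Y'_t\big).$$
The choices $u=1$ and $u=g$ show that $\EE\,U(g(X)-\bar g_t)=\|\nabla g\|^2$. Consequently $r=g(X)-\bar g_t-\tau U$ satisfies
$$\EE r^2\le\tau\|\nabla g\|^2-2\tau\|\nabla g\|^2+\tau^2\|Ag\|^2+\tau\|\nabla g\|^2=\tau^2\|Ag\|^2.$$
It remains to note that $g(X)-\bar g_t=r+\tau U$ and that $\EE(U\mid X,Z)=Ag(X)-Z\cdot\nabla g(X)/\sqrt T$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:jackson}]
Let $J(g)=\EE[g(X)h(X)1_\Omega]$, so that $|J(g)|\le\|g\|$. For $0<t\le T$,
$$J(g)=\EE\big[(g(X)-\bar g_t)\,h(X)1_\Omega\big]+\EE\big[\bar g_t\,\bar h_t1_\Omega\big].$$
Since $h(X)1_\Omega$ is a function of $(X,Z)$, Lemmas \ref{lem:decay} and \ref{lem:second} give, for $g$ in the domain of $A$,
\begin{equation}\label{eq:J}
|J(g)|\le2t\|Ag\|+\frac t{\sqrt T}\|\nabla g\|+e^{-ctR^2}\|g\|.
\end{equation}

Put $\lambda_j=4^{-j}R^2$, and let $j_0\ge0$ be the last index with $\lambda_{j_0}\ge1/T$. Decompose $f=g_*+\sum_{j=0}^{j_0}g_j$ according to the spectrum of $A$. Here $g_*$ corresponds to $(R^2,\infty)$, the term $g_j$ to $(\lambda_{j+1},\lambda_j]$ for $j<j_0$, and $g_{j_0}$ to $[0,\lambda_{j_0}]$. Both $\|Ag_j\|$ and $\|\nabla g_j\|/\sqrt T$ are at most $\lambda_j\|g_j\|$. We apply \eqref{eq:J} with $t=2^{j/2}/R^2\le1/\lambda_j\le T$, and find
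$$|J(g_j)|\le\big(3\cdot2^{-3j/2}+e^{-c2^{j/2}}\big)\|g_j\|\lesssim2^{-3j/2}\|g_j\|.$$
On the spectral interval of $g_j$ we have $\lambda_j\le4(\lambda+1/T)$. By the Cauchy--Schwarz inequality,
$$J(f)^2\lesssim\|g_*\|^2+\sum_{j=0}^{j_0}2^{-5j/2}\|g_j\|^2\lesssim\int\min\Big\{1,\frac{\lambda+1/T}{R^2}\Big\}^{5/4}d\sigma_f(\lambda).$$
The square of $\int fh\,d\mu-J(f)$ is bounded by the right-hand side of \eqref{eq:bad}. The last term there is absorbed by the integral above, because $e^{-cTR^2}\lesssim(TR^2)^{-5/4}$. We finish by taking the supremum over $h$.
\end{proof}

\section{Proof of Theorems \ref{thm:reverse} and \ref{thm:main}}

\subsection{The upper bound}

We first prove \eqref{eq:main} for $\ell\ge\sqrt d$. Let $R_j=2^jR_0$ and $n_j=\lceil\ell e^{8R_j}\rceil$ for $j\ge0$. We have $\log(e+k/\ell)\lesssim R_j$ for $k\le n_{j+1}$, and so
$$\sum_{k\ge0}\log^2(e+k/\ell)\|f_k\|^2\lesssim\|f\|^2+\sum_{j\ge0}R_j^2\,E_{n_j}(f,\mu).$$
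We bound each $E_{n_j}$ by Proposition \ref{prop:jackson}. Summing geometric series gives
$$\sum_jR_j^2\min\Big\{1,\frac{\lambda+1}{R_j^2}\Big\}^{5/4}\lesssim\lambda+1,\qquad\sum_jR_j^2\,1_{\{|x|>\ell e^{R_j}\}}\lesssim\log^2\Big(e+\frac{|x|}\ell\Big).$$
Since $\int(\lambda+1)\,d\sigma_f=\|\nabla f\|^2+\|f\|^2$, this proves \eqref{eq:main} for $\ell\ge\sqrt d$. Smaller values of $\ell$ require one more lemma.

\begin{lemma}\label{lem:ball}
If $0<\eps<c$ and $u\in H^1(\mu)$ vanishes outside $\eps\sqrt d\,B$, then $\log^2(1/\eps)\|u\|^2\lesssim\|\nabla u\|^2$.
\end{lemma}

\begin{proof}
Assume that $\|u\|=1$. By \eqref{eq:paouris}, the ball has measure at most $e^{-m}$, where $m=c\sqrt d\log(1/\eps)$. Let $t_0=3d/m$. From \eqref{eq:jensen} and a Gaussian integral,
\begin{align*}
\|Q_{t_0}u\|^2&\le e^{d/(2t_0)}\int\frac{((u\mu)*\gamma_{t_0})^2}{\gamma_{t_0}}\,dy=e^{d/(2t_0)}\iint u(x)u(x')e^{x\cdot x'/t_0}\,d\mu(x)\,d\mu(x')\\
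&\le e^{3d/(2t_0)}\Big(\int|u|\,d\mu\Big)^2\le e^{-m/2}.
\end{align*}
By \eqref{eq:BL} and \eqref{eq:KP}, we have $1-t\|\nabla u\|^2\le e^{-mt/(2t_0)}$ for $0<t\le t_0$. Letting $t\to0$ gives $\|\nabla u\|^2\ge m^2/(6d)$.
\end{proof}

Let $1\le\ell<\sqrt d$ and $a=\sqrt d/\ell$. Then $\log(e+k/\ell)\le\log(e+k/\sqrt d)+\log a$. In view of the case $\ell=\sqrt d$, it suffices to bound $\log^2a\cdot\|f\|^2$ by the right-hand side of \eqref{eq:main}. We may assume that $a$ exceeds a large constant. Set $r=\ell\sqrt a\ge1$. Outside $rB$ we have $\log a\le2\log(e+|x|/\ell)$. To treat $rB$, take a $1$-Lipschitz function $\chi$ with $1_{rB}\le\chi\le1_{2rB}$. Lemma \ref{lem:ball}, applied to $\chi f$ with $\eps=2/\sqrt a$, gives
$$\log^2a\int_{rB}f^2\,d\mu\lesssim\|\nabla f\|^2+\|f\|^2.$$
This completes the proof of \eqref{eq:main}.

To deduce \eqref{eq:grad}, we may assume that $f$ has mean zero. For $M\ge1$, the weight $w=\min\{M,\log(e+|x|/\ell)\}$ is $1$-Lipschitz and at least $1$. With $C_P=C_P(\mu)$,
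$$\|wf\|^2=\Var_\mu(wf)+\mathrm{Cov}_\mu(w,f)^2\le2C_P\|w\nabla f\|^2+3C_P\|f\|^2\le5C_P^2\|w\nabla f\|^2.$$
We let $M\to\infty$ and insert the result in \eqref{eq:main}. Theorem \ref{thm:main} is proved.

\subsection{The reverse inequality}

We prove Theorem \ref{thm:reverse} for $\nu$. One direction is \eqref{eq:main}. For the other we follow the classical route from a Bernstein inequality to a converse theorem, with blocks of doubly exponential length. Consider the scalar product
$$\mathcal E(u,v)=\int\big(\log^2(e+|x|)\,uv+u'v'\big)\,d\nu.$$
The locally absolutely continuous functions of finite $\mathcal E$-norm form a Hilbert space. For $P\in\cP_n$ with $n\ge1$, and any polynomial $Q$, we integrate by parts and use Lemma \ref{lem:bernstein}:
\begin{equation}\label{eq:offdiag}
\begin{split}
|\mathcal E(P,Q)|&=\Big|\int\Big(\log^2(e+|x|)P-P''+\frac\pi2\tanh\Big(\frac{\pi x}2\Big)P'\Big)Q\,d\nu\Big|\\
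&\lesssim\log^2(e+n)\|P\|\|Q\|.
\end{split}
\end{equation}
The degree of $Q$ does not appear in this bound.

Suppose that $\sum_k\log^2(e+k)\|f_k\|^2<\infty$. For $j\ge0$, let $u_j$ be the sum of the $f_k$ with $2^j\le\log(e+k)<2^{j+1}$, and put $b_j=2^j\|u_j\|$. Then $\sum_jb_j^2\le\sum_k\log^2(e+k)\|f_k\|^2$. For $i\le j$, inequality \eqref{eq:offdiag} gives
$$|\mathcal E(u_i,u_j)|\lesssim4^i\|u_i\|\|u_j\|=2^{-(j-i)}b_ib_j.$$
Hence, for every finite set $I$ of indices,
$$\mathcal E\Big(\sum_{j\in I}u_j,\sum_{j\in I}u_j\Big)\lesssim\sum_{i,j\in I}2^{-|i-j|}b_ib_j\le3\sum_{j\in I}b_j^2.$$
So $\sum_ju_j$ converges in the $\mathcal E$-norm. Its sum is $f$, since it converges to $f$ in $L^2(\nu)$. Thus $f$ has a locally absolutely continuous version, and $\mathcal E(f,f)\lesssim\sum_jb_j^2$. Theorem \ref{thm:reverse} is proved.

\section{Proof of Theorem \ref{thm:lip}}

\subsection{The upper bounds}

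For (i), assume that $f$ has mean zero. Then $\|f\|^2\le C_P(\mu)\lesssim\sqrt d$ and $|f(x)|\le|x|+\sqrt d$. Apply Proposition \ref{prop:jackson} with $\ell=\sqrt d$ and $R=\frac18\log(n/\sqrt d)$. The first term is at most $(\|\nabla f\|^2+\|f\|^2/T)/R^2\lesssim R^{-2}$. By \eqref{eq:paouris}, the second is $\lesssim e^{-cT}\lesssim R^{-2}$.

For (ii), take $\ell=\log(ed)$. Each factor of $\mu$ is isotropic and log-concave on the line, so it satisfies \eqref{eq:grad} with a universal constant. Let $\hat f(\alpha)$ be the coefficients of $f$ in the tensor basis of orthonormal polynomials. As in \cite[Theorem 2]{BK}, we apply \eqref{eq:grad} in each variable, integrate in the others and sum:
$$\sum_\alpha\Big(\sum_{i:\,\alpha_i\ge1}\log^2\Big(e+\frac{\alpha_i}\ell\Big)\Big)\hat f(\alpha)^2\lesssim\EE\sum_i\log^2\Big(e+\frac{|X_i|}\ell\Big)(\partial_if(X))^2\lesssim1+\frac{\EE\max_i|X_i|}\ell.$$
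The right-hand side is bounded, since the $X_i$ have uniformly exponential tails. If $\alpha\ne0$ has $m$ non-zero entries, the largest being $M$, then $|\alpha|\le mM$. Hence
$$\log^2\Big(e+\frac{|\alpha|}\ell\Big)\le2\log^2m+2\log^2\Big(e+\frac M\ell\Big)\le4\sum_{i:\,\alpha_i\ge1}\log^2\Big(e+\frac{\alpha_i}\ell\Big).$$
Restricting the sum to $|\alpha|>n$ proves (ii). After a dilation, this is also the upper bound in \eqref{eq:sharp}.

\subsection{Tightness of the bound}

We first show that polynomials of degree $n$ cannot follow oscillations near the point $a$ whose frequency is much larger than $\log(e+n/(1+a))$.

\begin{lemma}\label{lem:lower}
For all $a\ge0$ and $n\ge0$ there is a $1$-Lipschitz function $g:\RR\to\RR$, vanishing on $(-\infty,a]$, such that
$$E_n(g,\mu_1)\gtrsim\frac{e^{-a}}{\log^2(e+n/(1+a))}.$$
\end{lemma}

\begin{proof}
After a dilation we may work with $\nu$ and the point $b=2a/\pi$. It is enough to find a complex-valued $g$, since its real or imaginary part will then do. Let $R=C_2+\log(e+n/(1+b))$, with $C_2\ge1$ a large constant. Write $y=x-b$ and $\psi(y)=\max\{0,\min\{y,1-y\}\}$, and set
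$$g(x)=\frac{\psi(y)e^{-iRx}}R,\qquad\phi(x)=e^{iRx-y^2/2}.$$
Then $g$ is $1$-Lipschitz and $\|g\|\le e^{-\pi b/4}/R$. The function $\phi$ is entire, and we use as a test function
$$\Delta(x)=\phi(x-i)-\phi(x+i)=e^{iRx}e^{(1-y^2)/2}\big(e^{R+iy}-e^{-R-iy}\big).$$
On the one hand,
$$\mathrm{Re}\int g\Delta\,dx=\frac{2\sinh R}R\int_0^1\psi(y)e^{(1-y^2)/2}\cos y\,dy\gtrsim\frac{e^R}R.$$
On the other hand, let $P$ be the projection of $g$ onto $\cP_n$ in $L^2(\nu)$. We shift contours, then use the Cauchy--Schwarz inequality and \eqref{eq:diff}:
\begin{align*}
\Big|\int P\Delta\,dx\Big|&=\Big|\int\big(P(x+i)-P(x-i)\big)\phi(x)\,dx\Big|\\
&\le2\sqrt n\,\|g\|\Big(\int e^{-y^2}\,\frac{2\sinh(\pi x/2)}x\,dx\Big)^{1/2}\lesssim\frac1R\sqrt{\frac n{1+b}}.
\end{align*}
In the last step we used $\sinh(\pi x/2)/x\lesssim e^{\pi b/2}(1+b)^{-1}(1+|y|)e^{\pi|y|/2}$. For large $C_2$ we conclude that
$$\frac{e^R}R\lesssim\Big|\int(g-P)\Delta\,dx\Big|\le\|g-P\|\Big(\int2|\Delta|^2\cosh\frac{\pi x}2\,dx\Big)^{1/2}\lesssim\|g-P\|\,e^{R+\pi b/4}.$$
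Thus $\|g-P\|^2\gtrsim e^{-a}/R^2$, as required.
\end{proof}

Take $g$ from Lemma \ref{lem:lower} with $a=\log d$, and let $D$ be the distribution function of $\mu_1$. On $[a,\infty)$ we have $D^{d-1}\ge(1-\frac1{2d})^{d-1}\ge\frac12$. Therefore the functions
$$\Psi(u)=\frac12\int_{-\infty}^u\frac{g'(v)}{D(v)^{d-1}}\,dv,\qquad f(x)=\Psi\big(\max_ix_i\big)$$
are $1$-Lipschitz. Under $\mu_1^{\otimes d}$, the function $u\mapsto\EE(f(X)\mid X_i=u)$ is Lipschitz, with derivative $\Psi'D^{d-1}=g'/2$. So it equals $g/2$ plus a constant. Keeping only the multi-indices with one non-zero entry, we obtain
$$E_n(f,\mu_1^{\otimes d})\ge\frac d4\,E_n(g,\mu_1)\gtrsim\frac1{\log^2\big(e+n/\log(ed)\big)}.$$
This proves \eqref{eq:sharp}, and with it Theorem \ref{thm:lip}.

\appendix
\section{Appendix: Proof of Lemma \ref{lem:norm}}

By \cite[Theorem 2.4.6]{BGVV}, there is a universal $C_0\ge1$ such that
$$\|\theta\cdot X\|_{L^q}\le C_0\,\frac qr\,\|\theta\cdot X\|_{L^r}\qquad(q\ge r\ge1).$$
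Put $C_1=4eC_0$ and $N(\theta)=C_1\|\theta\cdot X\|_{L^p}/p$. Comparing the exponents $p$ and $2$ gives $N(\theta)\lesssim|\theta|$. The first estimate in \eqref{eq:paouris} implies $(\EE|X|^p)^{1/p}\lesssim p$, whence
$$\EE N(Z)\le\frac{C_1}p\big(\EE|Z\cdot X|^p\big)^{1/p}\lesssim\frac{\sqrt p}p\big(\EE|X|^p\big)^{1/p}\lesssim\sqrt p.$$
Finally, suppose that $N(\theta)\le1$. Then $\|\theta\cdot X\|_{L^q}\le p/C_1$ for $q\le p$, and $\|\theta\cdot X\|_{L^q}\le q/(4e)$ for $q>p$. Since $q!\ge(q/e)^q$,
$$\EE e^{2|\theta\cdot X|}\le\sum_{q\le p}\frac{(2p/C_1)^q}{q!}+\sum_{q>p}2^{-q}\le e^p+1\le e^{2p}.$$

\end{document}
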